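\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Resonant homogenisation for non-coercive Hamilton--Jacobi equations of kinetic type}
\author{Claude}
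\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the homogenisation limit of convex first order Hamilton--Jacobi equations with control on the acceleration, in periodic and quasi-periodic media, without any non-resonance assumption. The result extends to a large class of linear control systems satisfying the Kalman rank condition. The usual cell problem is not ergodic on a null set of resonant velocities, and we show that this null set changes the limit. On it, the effective Lagrangian is given by a second cell problem, which lives on the time scale $\e^{1/2}$. Convergence persists in almost periodic media. In contrast with the coercive convex theory, it can fail in stationary ergodic media, even for a quadratic Hamiltonian with a bounded Lipschitz potential. The proofs are built on the anisotropic rescaling recently used by Griffin-Pickering and M\'esz\'aros to obtain H\"older estimates for these equations.
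\end{abstract}

\section{Introduction}

The homogenisation of first order Hamilton--Jacobi (HJ) equations goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. When the Hamiltonian is coercive in the momentum variable, solutions converge in periodic \cite{LPV,E,Evans} and almost periodic \cite{Ishii} media. If it is also convex, they converge in stationary ergodic media \cite{Sou,RT,Schwab}.

Coercivity means that the controller can move in every direction. It is lost in the most basic mechanical situation, where the controller acts on the acceleration. The HJ equation is then of \emph{kinetic} type,
\begin{equation}\label{eq:kinetic}
\partial_t u^\e+\langle v,\nabla_z u^\e\rangle+H\Big(\frac t\e,\frac z\e,\frac v\e,\nabla_v u^\e\Big)=0,\qquad (z,v)\in\R^n\times\R^n .
\end{equation}
In the cell problem for \eqref{eq:kinetic} the velocity $v$ is frozen, and the fast variables $(t/\e,z/\e)$ follow a line of direction $(1,v)$ on a torus, whatever the control. If this line is not dense, the cell problem is in general not ergodic and does not define an effective Hamiltonian. Such \emph{resonant} velocities form a dense set of measure zero. The standard theory of non-coercive homogenisation \cite{AB} assumes ergodicity and so does not apply.

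On the other hand, Griffin-Pickering and M\'esz\'aros \cite{GPM} recently proved H\"older estimates for such equations which do not depend on the regularity of $H$. Bounded families of solutions of \eqref{eq:kinetic} are therefore locally precompact. This leaves the question: {\it does $u^\e$ converge, and do the resonant velocities affect the limit?} We answer it for convex Hamiltonians. In quasi-periodic media $u^\e$ always converges, and the resonances do affect the limit. In stationary ergodic media $u^\e$ need not converge.

We work with a linear control system
\begin{equation}\label{eq:sys}
\dot\eta=A\eta+B\beta,\qquad \eta\in\R^N,\quad\beta\in\R^n,
\end{equation}
and describe the medium by a linear map $Y(t,x):=t\omega+Mx$, where $\omega\in\R^d$ and $M\in\R^{d\times N}$, read in the torus $\T^d=\R^d/\Z^d$. The equation is
\begin{equation}\label{eq:HJ}
\partial_t u^\e+\langle Ax,\nabla u^\e\rangle+H\big(Y(t,x)/\e,\,B^\top\nabla u^\e\big)=0,\qquad u^\e(0,\cdot)=g,
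\end{equation}
with $H(y,p)=\sup_\beta\{p\cdot\beta-L(y,\beta)\}$. We fix conjugate exponents $q,q'\in(1,\infty)$ and write $w(\beta):=1+|\beta|^{q'}$. A \emph{modulus} is a non-decreasing function tending to $0$ at $0$.

\begin{hyp}\label{hyp}
\begin{enumerate}[(i)]
\item $B$ is injective and the Kalman rank condition holds: $\R^N=\sum_{j=0}^\kappa\Image(A^jB)$ for some $\kappa$, which we take minimal.
\item $L:\T^d\times\R^n\to\R$ is convex in $\beta$, and for some $c_0,c_1>0$ and some modulus $\varpi$,
\[
c_0|\beta|^{q'}\le L(y,\beta)\le c_1w(\beta),\qquad |L(y,\beta)-L(y',\beta)|\le\varpi(|y-y'|)\,w(\beta).
\]
\item No $k\in\Z^d\setminus\{0\}$ satisfies both $k\cdot\omega=0$ and $k^\top M=0$.
\item Let $\mc Z:=\{k\in\Z^d:k^\top MB=0\}$. There is an integer $m\ge2$ such that every $k$ in the real span of $\mc Z$ with $k^\top M\ne0$ satisfies
\[
k^\top MA^jB=0\quad(0\le j\le m-2),\qquad k^\top MA^{m-1}B\ne0 .
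\]
\end{enumerate}
\end{hyp}

\begin{remark}[On the Assumptions]\label{rmk:hyp}
Condition (iii) is a normalisation, since $\T^d$ can be replaced by the closure of the image of $Y$. Condition (iv) says that the phases $k\cdot Y$ which the control does not move directly are all reached by it after the same number $m$ of differentiations.

\emph{Condition (iv) is automatic, with $m=2$, when $\kappa\le1$}, because $k^\top MB=k^\top MAB=0$ then forces $k^\top M=0$. In particular \eqref{eq:kinetic} is covered for every medium that is periodic or quasi-periodic in $(t,z,v)$. The condition also holds for the system $z^{(m)}=\beta$ of any order $m\ge2$, when the medium depends on $(t,z)$. For potentials it can be dropped (Theorem \ref{thm:pot}). We do not treat non-convex Hamiltonians, nor general Lagrangians when (iv) fails.
\end{remark}

A \emph{trajectory} on a compact interval $I$ is a solution $\eta$ of \eqref{eq:sys} with control $\beta\in L^{q'}(I)$. Its action is
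\[
\mc A_\e(\eta;I):=\int_I L\big(Y(t,\eta(t))/\e,\beta(t)\big)\dd t .
\]
For $g\in C_b(\R^N)$, the solution of \eqref{eq:HJ} will always mean the viscosity solution provided by dynamic programming (see \cite{BCD}), that is,
\begin{equation}\label{eq:ue}
u^\e(t,x):=\inf\big\{g(\eta(0))+\mc A_\e(\eta;[0,t]):\ \eta(t)=x\big\}.
\end{equation}

\subsection*{Description of the main results.}

\begin{defn}[Resonances]
For $x\in\R^N$ let
\[
\nu(x):=\omega+MAx,\qquad \Lambda(x):=\{k\in\mc Z:\ k\cdot\nu(x)=0\}.
\]
We call $x$ \emph{resonant} if $\Lambda(x)\ne\{0\}$. We denote by $r\ge0$ the rank of $\Lambda(x)$, and by $K\in\Z^{r\times d}$ a matrix whose rows are a basis of $\Lambda(x)$. It defines a surjection $K:\T^d\to\T^r$. Under Assumption \ref{hyp}(iv) we also set $G:=KMA^{m-1}B$.
\end{defn}

\begin{defn}[Cell problems]\label{def:cell}
Fix $x\in\R^N$.
\begin{enumerate}[(i)]
\item For $T>0$, $y\in\T^d$, $\theta\in\T^r$ and $b\in\R^n$, let
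\begin{gather}
\mc C_T(y,\beta):=\fint_0^T L\Big(y+s\nu(x)+MB\int_0^s\beta,\ \beta(s)\Big)\dd s,\qquad
\ell_T(y,b):=\inf\Big\{\mc C_T(y,\beta):\fint_0^T\beta=b\Big\},\label{eq:cell1}\\
L_x(\theta,b):=\inf_{T>0}\ \max_{Ky=\theta}\ \ell_T(y,b).\nonumber
\end{gather}
\item A \emph{loop} is a triple $(S,\theta,\gamma)$, where $S>0$, $\theta\in W^{m,q'}(0,S;\R^r)$ and $\gamma\in L^{q'}(0,S;\R^n)$, such that
\[
\theta^{(m)}=G\gamma,\qquad\int_0^S\gamma=0,\qquad\theta(0)=\theta(S),\qquad\theta^{(j)}(0)=\theta^{(j)}(S)=0\quad(1\le j\le m-1).
\]
The \emph{effective Lagrangian} is
\begin{equation}\label{eq:cell2}
\ov L(x,b):=\inf_{\text{loops}}\ \fint_0^S L_x\big(\theta(s),b+\gamma(s)\big)\dd s .
\end{equation}
\end{enumerate}
\end{defn}

The value $\ov L(x,b)$ does not depend on the basis of $\Lambda(x)$. We write $\ov{\mc A}(\eta;I):=\int_I\ov L(\eta,\beta)\dd t$. Our main theorem is the following.

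\begin{thm}\label{thm:main}
Let Assumption \ref{hyp} hold.
\begin{enumerate}[(i)]
\item The actions $\Gamma$-converge. More precisely, let $\eta$ be a trajectory on $I$. If trajectories $\eta_\e$ converge uniformly to $\eta$ along a sequence $\e\to0$, then $\liminf\mc A_\e(\eta_\e;I)\ge\ov{\mc A}(\eta;I)$. Moreover there are trajectories $\eta_\e$ with the same endpoints as $\eta$ such that $\eta_\e\to\eta$ uniformly and $\mc A_\e(\eta_\e;I)\to\ov{\mc A}(\eta;I)$ as $\e\to0$.
\item For every $g\in C_b(\R^N)$, the solutions $u^\e$ converge locally uniformly on $[0,\infty)\times\R^N$ to
\[
u(t,x):=\inf\big\{g(\eta(0))+\ov{\mc A}(\eta;[0,t]):\ \eta(t)=x\big\}.
\]
\end{enumerate}
\end{thm}

Almost every $x$ is non-resonant, and there $\ov L(x,b)=\lim_{T\to\infty}\ell_T(y,b)$ is the classical effective Lagrangian. At a resonant point, the first cell problem averages only the non-resonant phases, and the second one optimises the motion of the remaining phases $\theta$. Non-constant loops are in general needed (Example \ref{ex:pendulum}). For potentials the answer is explicit, and holds for every Kalman pair.

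\begin{thm}\label{thm:pot}
Let Assumption \ref{hyp}(i)--(iii) hold, and suppose that $MB=0$ and $L(y,\beta)=L_0(\beta)+V(y)$. Then the conclusions of Theorem \ref{thm:main} hold with
\[
\ov L(x,b):=L_0(b)+\ov V(x),\qquad \ov V(x):=\min_{y\in\T^d}\ \lim_{T\to\infty}\fint_0^TV(y+s\nu(x))\dd s .
\]
\end{thm}

\begin{remark}\label{rmk:wrong}
The values of $\ov L$ on the resonant null set cannot be ignored. Let $V$ be a continuous periodic function on $\R$ with minimum $0$ and mean $\mu>0$. The solutions of
\[
\partial_tu^\e+v\,\partial_zu^\e+\tfrac12|\partial_vu^\e|^2=V(z/\e),\qquad u^\e(0,\cdot)=0,
\]
converge to $\min\{\mu t,\sqrt{2\mu}\,|v|\}$ (Example \ref{ex:stop}). The classical effective equation, obtained by replacing $V$ with $\mu$, has the solution $\mu t$.

In higher dimension, Weyl's theorem gives $\ov V(v)=\min_y\sum_{k\cdot v=0}\hat V(k)e^{2\pi ik\cdot y}$ for smooth periodic $V$. If no Fourier coefficient vanishes, then $\ov V$ lies strictly below the mean of $V$ on every rational hyperplane, and equals the mean elsewhere.
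\end{remark}

Let $\mc X$ be the Banach space of continuous functions $f$ on $\R^n$ for which $\|f\|_{\mc X}:=\sup|f|/w$ is finite.

\begin{cor}\label{cor:ap}
Let Assumption \ref{hyp}(i) hold with $\kappa\le1$. Let $\mc L:\R^{1+N}\to\mc X$ be Bohr almost periodic, with each $\mc L(t,x)$ convex and lying between $c_0|\cdot|^{q'}$ and $c_1w$. Then the functions \eqref{eq:ue}, formed with the running cost $\mc L(t/\e,\eta/\e)(\beta)$, converge locally uniformly as $\e\to0$.
\end{cor}

The last result shows that almost periodicity cannot be relaxed to stationarity and ergodicity.

\begin{thm}\label{thm:random}
There is a stationary ergodic random field $V:\R^2\to[0,1]$, with Lipschitz constant at most $2$, such that the solutions of
\[
\partial_tu^\e+\langle v,\nabla_zu^\e\rangle+\tfrac12|\nabla_vu^\e|^2=V(z/\e),\qquad u^\e(0,\cdot)=0,
\]
satisfy almost surely, at the point $(t,z,v)=(1,0,e_1)$,
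\[
\liminf_{\e\to0}u^\e(1,0,e_1)=0,\qquad\limsup_{\e\to0}u^\e(1,0,e_1)\ge\tfrac18 .
\]
\end{thm}

\subsection*{The strategy of the proof of the main theorem.}

{\it Step 1. Rescaling.} The idea that we take from \cite{GPM} is to replace coercivity by an anisotropic dilation adapted to the Kalman condition. In a time $\delta$, a bounded control moves a quantity lying $j$ integrations away from it by $\delta^j$. After dilating accordingly, the drift converges to its principal part, and the cost of steering is the same at all small scales. We use this twice. First, it lets us repair the endpoints of a trajectory on a small fraction of a short interval, at a cost that is small independently of the medium. Second, it tells us where to look for the missing cell problem. A resonant phase can be moved through one period of the medium in time $\e^{1/m}$, and at that scale it obeys the principal part system $\theta^{(m)}=G\gamma$.

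\medskip

{\it Step 2. Matching bounds on short intervals.} We then work on an interval of small length $\delta$ at a typical time, so that three time scales $\e\ll\e^{1/m}\ll\delta$ are present. For the {\it upper bound} we repeat a loop at the scale $\e^{1/m}$, and superimpose solutions of the first cell problem at the scale $\e$. These fast oscillations displace the resonant phases only by $O(\delta)$. For the {\it lower bound} we average the control of an arbitrary competitor at the scale $\e$. The averaged trajectory, closed up and rescaled, is itself a loop. No corrector is needed in either direction, and no bound on the velocity of the phases.

\medskip

The local bounds are turned into Theorem \ref{thm:main} by differentiation of measures and a covering argument.

\subsection*{Related literature.}

The closest general framework is that of Alvarez and Bardi \cite{AB}, where homogenisation is deduced from ergodicity of the cell problem. For non-coercive Hamiltonians, ergodicity has been obtained from non-resonance \cite{AL}, from partial coercivity \cite{Barles,BT}, and from controllability of the fast dynamics, as for the G-equation \cite{XY,CNS} and in the Heisenberg group \cite{BW}. Resonances in a planar non-convex cell problem are studied in \cite{Car}, and \cite{BT} gives non-coercive examples in which homogenisation fails. For non-coercive equations in random media see \cite{DDMM,DSZ}. To our knowledge, the limit of \eqref{eq:kinetic} has not been identified before. The fast position in \eqref{eq:kinetic} is not controllable at the scale $\e$, and the slow variable is free to remain at a resonance.

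For $m=2$, problem \eqref{eq:cell2} is a long time average problem with control on the acceleration. Such problems were studied by Cardaliaguet and Mendico \cite{CM}, with a cost that confines the velocity. Running costs that are discontinuous across a hyperplane appear in \cite{BBC}.

Several tools are borrowed. The dilations and the principal part are those of \cite{GPM}, and originate in \cite{LP,SY}. The splitting into resonant and non-resonant phases, and the width $\sqrt\e$ of a resonant zone, are classical in averaging theory \cite{AKN}. The variational approach to homogenisation follows \cite{E}, and the localisation of the lower bound is the blow-up method of \cite{FM}. The use of sparse channels on a sequence of scales in Theorem \ref{thm:random} is inspired by Ziliotto's counterexample \cite{Zil}, in which the Hamiltonian is coercive but not convex.

\medskip

Section \ref{sec:prelim} collects the properties of the control system and of the cell problems. Theorems \ref{thm:main} and \ref{thm:pot} and Corollary \ref{cor:ap} are proved in Section \ref{sec:hom}. Section \ref{sec:ex} contains two examples and the proof of Theorem \ref{thm:random}.

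\section{Properties of the Control System and the Cell Problems}\label{sec:prelim}

Assumption \ref{hyp}(i)--(iii) is in force in this section. Part (iv) is used only in Lemma \ref{lem:jets} and Subsection \ref{sec:cell2}.

\subsection{Geometric setup}

\subsubsection{Scaling Transformations}

Let $\mc K_j:=\sum_{i\le j}\Image(A^iB)$ and $\mc K_{-1}:=\{0\}$. Let $P_j$ be the orthogonal projection onto $\mc K_j\cap\mc K_{j-1}^\perp$, and set
\[
D_\delta:=\sum_{j=0}^\kappa\delta^{j+1}P_j .
\]
The next lemma is a version of the control estimates in \cite[Section 2]{GPM} and \cite{SY}. We include the short proof.

\begin{lemma}\label{lem:steer}
There is $C>0$ such that the following holds for all $\delta,h\in(0,1]$.
\begin{enumerate}[(i)]
\item For $\gamma\in L^1(0,\delta)$, we have $\big|D_\delta^{-1}\int_0^\delta e^{(\delta-t)A}B\gamma(t)\dd t\big|\le C\fint_0^\delta|\gamma|$.
\item For $\xi\in\R^N$ there is $\gamma$, supported in $[(1-h)\delta,\delta]$, such that
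\[
\int_0^\delta e^{(\delta-t)A}B\gamma(t)\dd t=\xi,\qquad\|\gamma\|_\infty\le Ch^{-\kappa-1}|D_\delta^{-1}\xi| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A\mc K_j\subset\mc K_{j+1}$, we have $P_iAP_j=0$ for $i>j+1$. Hence
\[
A_\delta:=\delta D_\delta^{-1}AD_\delta=\sum_{i\le j+1}\delta^{j+1-i}P_iAP_j
\]
extends continuously to $\delta=0$, where it equals the principal part $A_0=\sum_jP_{j+1}AP_j$. As $D_\delta^{-1}B=\delta^{-1}B$,
\[
D_\delta^{-1}\int_0^\delta e^{(\delta-t)A}B\gamma(t)\dd t=\int_0^1e^{sA_\delta}B\gamma(\delta-\delta s)\dd s .
\]
This gives (i). The pair $(A_\delta,B)$ satisfies the Kalman condition for each $\delta\in[0,1]$, because $A_\delta^jB=\delta^{j+1}D_\delta^{-1}A^jB$ for $\delta>0$, and $A_0^jB=P_jA^jB$ has the same image as $P_j$. The matrices $Q_\delta:=\int_0^1e^{sA_\delta}BB^\top e^{sA_\delta^\top}\dd s$ are therefore uniformly positive definite. For $h=1$, take $\gamma(\delta-\delta s):=B^\top e^{sA_\delta^\top}Q_\delta^{-1}D_\delta^{-1}\xi$. For general $h$, apply this on the last interval of length $h\delta$ and use $\|D_{h\delta}^{-1}D_\delta\|\le h^{-\kappa-1}$.
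\end{proof}

\subsubsection{Resonant Phases}

Given $x$, let $\mc E:=\Image(KM)\subset\R^r$.

\begin{lemma}\label{lem:dense}
The resonant points lie in a countable union of affine hyperplanes. For every $x$, the image of $\mc E$ in $\T^r$ is dense, and the image of $\{s\nu(x)+MBa:s\ge1,\ a\in\R^n\}$ in $\T^d$ is a dense subset of $\{y\in\T^d:Ky=0\}$.
\end{lemma}

\begin{proof}
Let $k\in\mc Z$, and suppose that the affine function $k\cdot\nu$ vanishes identically. Then $k\cdot\omega=0$ and $k^\top MA^jB=0$ for all $j\ge0$. So $k^\top M=0$ by the Kalman condition, and $k=0$ by Assumption \ref{hyp}(iii). This proves the first claim.

If $l\in\Z^r$ is orthogonal to $\mc E$, then $k=K^\top l\in\Lambda(x)$ satisfies $k^\top M=0$. Hence $k\cdot\omega=k\cdot\nu(x)=0$, so that $k=0$ and $l=0$. Thus $\mc E$ is dense. Finally, the closure of the last set is a closed subsemigroup of $\T^d$, hence a subgroup. Its annihilator in $\Z^d$ is $\Lambda(x)$, so it equals $\{Ky=0\}$.
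\end{proof}

Once $x$ is fixed, the \emph{phase} of a trajectory $\tilde\eta$ is the function $\phi(t):=KY(t,\tilde\eta(t))\in\R^r$. Since $KMB=0$ and $K\nu(x)=0$,
\begin{equation}\label{eq:phidot}
\dot\phi=K\nu(\tilde\eta)=KMA(\tilde\eta-x)\in\mc E .
\end{equation}
Under Assumption \ref{hyp}(iv), the matrices $G$ and $KM$ have the same left kernel, so $\Image G=\mc E$. We fix a linear right inverse $G^+:\mc E\to\R^n$ of $G$ and set $F:=G^+KMA^m$.

\begin{lemma}\label{lem:jets}
Let Assumption \ref{hyp}(iv) hold, and let $\eta$ be a trajectory with control $\beta$. For almost every $t_0$, the pair $(x,b):=(\eta(t_0),\beta(t_0))$ has the following property. The phase $\phi$ of any trajectory $\tilde\eta$, with control $\tilde\beta$, satisfies
\begin{equation}\label{eq:jets}
\phi^{(j)}=KMA^j(\tilde\eta-x)\quad(1\le j\le m-1),\qquad\phi^{(m)}=G\big(\tilde\beta-b+F(\tilde\eta-x)\big).
\end{equation}
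\end{lemma}

\begin{proof}
For $k\in\mc Z$, the function $\phi_k:=k\cdot Y(t,\eta)$ belongs to $W^{m,q'}$, with
\[
\dot\phi_k=k\cdot\nu(\eta),\qquad\phi_k^{(j)}=k^\top MA^j\eta\quad(2\le j\le m-1),\qquad\phi_k^{(m)}=k^\top M(A^m\eta+A^{m-1}B\beta).
\]
The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. So $\phi_k^{(2)},\dots,\phi_k^{(m)}$ vanish almost everywhere on $\{\dot\phi_k=0\}$. As $\mc Z$ is countable, for almost every $t_0$ we obtain $KMA^jx=0$ for $2\le j\le m-1$, and $KMA^mx+Gb=0$. Subtracting these identities from the corresponding formulas for $\tilde\eta$ gives \eqref{eq:jets}.
\end{proof}

\subsection{The First Cell Problem}

\begin{lemma}\label{lem:cell1}
Fix $x\in\R^N$.
\begin{enumerate}[(i)]
\item $L_x$ is convex in $b$ and satisfies $c_0|b|^{q'}\le L_x(\theta,b)\le c_1w(b)$. There is a modulus $\varpi_x$ such that
\begin{equation}\label{eq:mod}
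|L_x(\theta,b)-L_x(\theta',b')|\le\varpi_x\big(|\theta-\theta'|+|b-b'|\big)\,w(b)\qquad\text{if }|b-b'|\le1 .
\end{equation}
\item There is a non-increasing function $\zeta$ on $[1,\infty)$, with $\zeta(T)\to0$ as $T\to\infty$, such that $\ell_T(y,b)\ge L_x(Ky,b)-\zeta(T)w(b)$ for all $y$ and $b$.
\item As $T\to\infty$, $\ell_T(y,b)\to L_x(Ky,b)$ uniformly for $y\in\T^d$ and $b$ in bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Jensen's inequality and the constant control give $c_0|b|^{q'}\le\ell_T\le c_1w(b)$. Hence only controls with $\fint w(\beta)\le Cw(b)$ matter in \eqref{eq:cell1}, and
\[
|\ell_T(y,b)-\ell_T(y',b)|\le C\varpi(|y-y'|)\,w(b).
\]
Let $\bar\ell_T(\theta,b):=\max_{Ky=\theta}\ell_T(y,b)$. The fibres of $K$ are translates of each other, so $\bar\ell_T$ has the modulus $C\varpi(C\,\cdot)w(b)$ in $\theta$, uniformly in $T$. The paths in \eqref{eq:cell1} stay in one fibre. Concatenating them gives
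\begin{equation}\label{eq:subadd}
(T_1+T_2)\,\bar\ell_{T_1+T_2}\Big(\theta,\frac{T_1b_1+T_2b_2}{T_1+T_2}\Big)\le T_1\bar\ell_{T_1}(\theta,b_1)+T_2\bar\ell_{T_2}(\theta,b_2).
\end{equation}
With $b_1=b_2$, Fekete's lemma shows that $\bar\ell_T\to L_x$ pointwise. Then \eqref{eq:subadd} shows that $L_x$ is convex in $b$. A convex function between $0$ and $c_1w$ has Lipschitz constant at most $Cw(b)$ on the unit ball around $b$, and \eqref{eq:mod} follows.

(ii) Let $\rho>0$. By Lemma \ref{lem:dense} and compactness, there is $R\ge1$ such that the points $s\nu(x)+MBa$ with $1\le s\le R$ and $|a|\le R$ are $\rho$-dense in $\{Ky=0\}$. Let $Ky'=Ky$. Starting from $y'$, a constant control $a/s$ brings us within $\rho$ of $y$ at some time $s\in[1,R]$. We then use a nearly optimal control for $\ell_T(y,b)$. Finally, during a time $R+1-s\ge1$, we use the constant control that makes the total mean equal to $b$. The two constant controls are bounded by $(R+1)(1+|b|)$. Maximising over $y'$, we get
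\[
T\,L_x(Ky,b)\le(T+R+1)\,\bar\ell_{T+R+1}(Ky,b)\le T\ell_T(y,b)+\big(C\varpi(\rho)T+C_R\big)w(b).
\]
So we can take $\zeta(T):=\inf_{\rho>0}\{C\varpi(\rho)+C_{R(\rho)}/T\}$.

(iii) In view of (ii), it is enough to show that $\bar\ell_T\le L_x+o(1)$ uniformly on compact sets. Let $|b'-b|\le h\le1$. Apply \eqref{eq:subadd} with $T_1=T/(1+h)$, $T_2=hT_1$, $b_1=b$ and $b_2=b'+(b'-b)/h$. This gives
\[
\bar\ell_T(\theta,b')\le\bar\ell_{T/(1+h)}(\theta,b)+Chw(b).
\]
Together with the equicontinuity in $\theta$ and \eqref{eq:mod}, this reduces the claim to pointwise convergence on a finite net.
\end{proof}

\subsection{The Second Cell Problem}\label{sec:cell2}

\begin{lemma}\label{lem:cell2}
Let Assumption \ref{hyp}(iv) hold. Then $\ov L$ is a Borel function with $c_0|b|^{q'}\le\ov L(x,b)\le c_1w(b)$. The infimum in \eqref{eq:cell2} does not change if it is restricted to loops with $\gamma\in L^\infty$.
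\end{lemma}

\begin{proof}
The bounds follow from Jensen's inequality and from constant loops.

There are countably many Borel sets $\{x:\Lambda(x)=\Lambda\}$, and on each of them $K$, $G$ and the family of loops can be taken fixed. Writing $\beta=b+\gamma$ with $\gamma$ of mean zero, we see that $\ell_T$ is an infimum of continuous functions of $(x,y,b)$, hence upper semicontinuous. This property is preserved by maxima over the compact fibres, by infima, and by integration along a loop (Fatou's lemma). So $\ov L$ is upper semicontinuous on each of these sets, and thus Borel.

For given $S$ and $\theta(0)$, a loop is determined by $\gamma$, which ranges over a closed subspace of $L^{q'}$ of finite codimension. Bounded functions are dense in such a subspace, and the cost is continuous in $L^{q'}$ by Lemma \ref{lem:cell1}(i).
\end{proof}

\subsection{Trajectories with the Same Local Means}

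Let $T\ge1$ and $I=[t_0,t_0+\delta]$, with $T\e\le\delta\le1$. We divide $I$ into \emph{windows} $I_j=[t_j,t_{j+1}]$ of equal length $T'\e$, where $T\le T'\le2T$. The following lemma separates the two cell problems.

\begin{lemma}\label{lem:windows}
Fix $x\in\R^N$ and $R>0$. Let $\eta_\e$ and $\eta^*$ be trajectories on $I$ whose controls $\beta_\e$ and $\beta^*$ have the same mean on each window. Suppose that
\[
\eta_\e(t_0)=\eta^*(t_0),\qquad|\eta^*(t_0)-x|\le R\delta,\qquad\fint_I\big(|\beta_\e|+|\beta^*|\big)\le R .
\]
Let $\phi^*$ be the phase of $\eta^*$, and let $y_j:=Y(t_j,\eta_\e(t_j))/\e$. Then, with $C$ depending only on $x$, $R$ and the data:
\begin{enumerate}[(i)]
\item $|\eta_\e-x|+|\eta^*-x|\le C\delta$ on $I$, and $|\eta_\e-\eta^*|\le CT\e\delta$ at time $t_0+\delta$;
\item $|Ky_j-\phi^*(t)/\e|\le CT\delta$ for $t\in I_j$;
\item $\Big|\dfrac{\mc A_\e(\eta_\e;I_j)}{|I_j|}-\mc C_{T'}\big(y_j,\beta_\e(t_j+\e\,\cdot)\big)\Big|\le\varpi(CT\delta)\displaystyle\fint_{I_j}w(\beta_\e)$.
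\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (i) follows from Duhamel's formula. The function $Z(t):=\int_{t_0}^t(\beta_\e-\beta^*)$ vanishes at each $t_j$, so $\int_I|Z|\le2T\e R\delta$. Integrating by parts,
\[
\eta_\e(t)-\eta^*(t)=BZ(t)+\int_{t_0}^te^{(t-s)A}ABZ(s)\dd s .
\]
This gives the second bound in (i). Since $KMB=0$, it also shows that the phases of $\eta_\e$ and $\eta^*$ differ by at most $CT\e\delta$ on all of $I$. By \eqref{eq:phidot} and (i), each phase varies by at most $CT\e\delta$ on a window. This proves (ii). Finally, $y(s):=Y(t_j+\e s,\eta_\e(t_j+\e s))/\e$ satisfies
\[
\dot y=\nu(x)+MB\beta_\e+MA(\eta_\e-x).
\]
For $0\le s\le T'$ it is therefore within $CT\delta$ of the path in \eqref{eq:cell1}, and (iii) follows from Assumption \ref{hyp}(ii).
\end{proof}

\section{Homogenisation}\label{sec:hom}

\subsection{Short Time Intervals}

We first identify the limiting action on short intervals. For a trajectory $\eta$ and an interval $I$, let $J_\e(\eta;I)$ be the infimum of $\mc A_\e(\,\cdot\,;I)$ over the trajectories that agree with $\eta$ at both ends of $I$.

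\begin{prop}\label{prop:local}
Assume the hypotheses of Theorem \ref{thm:main} or of Theorem \ref{thm:pot}, and let $\ov L$ be as in that theorem. Let $\eta$ be a trajectory with control $\beta$. For almost every $t_0$ the following holds, where $(x,b):=(\eta(t_0),\beta(t_0))$ and $I:=[t_0,t_0+\delta]$.
\begin{enumerate}[(i)]
\item $\displaystyle\limsup_{\delta\to0}\,\limsup_{\e\to0}\ \delta^{-1}J_\e(\eta;I)\le\ov L(x,b)$.
\item If trajectories $\eta_\e$ converge uniformly to $\eta$ along a sequence $\e\to0$, then
\[
\liminf_{\delta\to0}\,\liminf_{\e\to0}\ \delta^{-1}\mc A_\e(\eta_\e;I)\ge\ov L(x,b).
\]
\end{enumerate}
\end{prop}

We first work under the hypotheses of Theorem \ref{thm:main}. We fix an interior time $t_0$ at which the conclusion of Lemma \ref{lem:jets} holds and
\[
e(\delta):=\fint_I|\beta-b|\to0\qquad\text{as }\delta\to0 .
\]

\subsubsection{Upper Bound}

\begin{proof}[Proof of Proposition \ref{prop:local}(i)]
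Fix $\sigma\in(0,1)$, and a loop $(S,\theta,\gamma)$ with bounded $\gamma$ whose cost in \eqref{eq:cell2} is at most $\ov L(x,b)+\sigma$. We extend it periodically. Below, $C$ depends only on $(x,b)$ and the data. The constant $C_*$ may also depend on $\sigma$ and on the loop, but not on $T$, $h$, $\delta$ or $\e$.

\medskip\noindent{\bf Step 1: the intermediate scale.} For small $\delta$ and $\e$ we construct a trajectory $\eta^*$ on $I$ with $\eta^*(t_0)=x$, control $\beta^*$ and phase $\phi^*$, and a function $\gamma_\e$, such that
\begin{gather}
|\beta^*|\le C_*,\qquad|\beta^*-b-\gamma_\e|\le C_*\delta,\qquad\lim_{\e\to0}\ \sup_{t\in I}\Big|\int_{t_0}^t\gamma_\e\Big|=0,\label{eq:S1a}\\
\limsup_{\e\to0}\fint_IL_x(\phi^*/\e,\beta^*)\dd t\le\ov L(x,b)+\sigma+C\varpi_x(\sigma+C_*\delta).\label{eq:S1b}
\end{gather}

Let $\theta_\e:=KY(t_0,x)/\e$. By Lemma \ref{lem:dense} there is $\xi_\e\in\mc E$, with $|\xi_\e|\le C_*$, such that $\theta_\e+\xi_\e$ is within $\sigma$ of $\theta(0)$ in $\T^r$. Let $\chi$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$. With $\tau:=\e^{1/m}$, set
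\[
\gamma_\e(t_0+\tau s):=\begin{cases}\chi^{(m)}(s)\,G^+\xi_\e&0\le s\le1,\\ \gamma(s-1)&s>1 .\end{cases}
\]
Let $\eta^*$ solve \eqref{eq:sys} with the feedback $\beta^*:=b+\gamma_\e-F(\eta^*-x)$. Gr\"onwall's inequality gives $|\eta^*-x|\le C_*\delta$. Since $\gamma$ has mean zero, the primitive of $\gamma_\e$ is bounded by $C_*\tau$. This proves \eqref{eq:S1a}.

By \eqref{eq:jets}, we have $(\phi^*)^{(m)}=G\gamma_\e$, and the derivatives of $\phi^*$ of orders $1,\dots,m-1$ vanish at $t_0$. As $\tau^m=\e$, it follows that
\[
\phi^*(t_0+\tau s)/\e=\theta_\e+\xi_\e+\theta(s-1)-\theta(0)\qquad\text{for }s\ge1 .
\]
The number of periods contained in $I$ tends to infinity as $\e\to0$. Hence \eqref{eq:S1b} follows from \eqref{eq:mod} and from the bound $\fint_0^Sw(b+\gamma)\le1+(\ov L(x,b)+1)/c_0$.

\medskip\noindent{\bf Step 2: the fast scale.} By Lemma \ref{lem:cell1}(iii), we can fix $T\ge1$ such that
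\[
\ell_{T'}(y,b')\le L_x(Ky,b')+\sigma\qquad\text{for all }T'\ge T,\ y\in\T^d\text{ and }|b'|\le C_*,
\]
where $C_*$ is the bound on $\beta^*$ in \eqref{eq:S1a}. Divide $I$ into windows, and let $b_j$ be the mean of $\beta^*$ on $I_j$. We define a trajectory $\eta_\e$ window by window, starting from $\eta_\e(t_0)=x$. Given $y_j=Y(t_j,\eta_\e(t_j))/\e$, we choose $\beta_\e$ on $I_j$ with mean $b_j$ so that
\[
\mc C_{T'}\big(y_j,\beta_\e(t_j+\e\,\cdot)\big)\le L_x(Ky_j,b_j)+2\sigma .
\]
In particular
\begin{equation}\label{eq:energy}
\fint_{I_j}w(\beta_\e)\le C_*\qquad\text{for every }j,
\end{equation}
so Lemma \ref{lem:windows} applies. By Jensen's inequality, $L_x(Ky_j,b_j)\le\fint_{I_j}L_x(Ky_j,\beta^*)$. Using parts (ii) and (iii) of that lemma together with \eqref{eq:mod}, and summing over $j$, we obtain
\begin{equation}\label{eq:S2}
\delta^{-1}\mc A_\e(\eta_\e;I)\le\fint_IL_x(\phi^*/\e,\beta^*)\dd t+2\sigma+C_*(\varpi+\varpi_x)(C_*T\delta).
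\end{equation}

\medskip\noindent{\bf Step 3: the endpoint.} The error at the final time is
\[
\Xi:=(\eta-\eta_\e)(t_0+\delta)=\int_Ie^{(t_0+\delta-t)A}B\big[(\beta-\beta^*+\gamma_\e)-\gamma_\e-(\beta_\e-\beta^*)\big]\dd t .
\]
The primitives of $\gamma_\e$ and of $\beta_\e-\beta^*$ tend to zero uniformly as $\e\to0$, by \eqref{eq:S1a} and \eqref{eq:energy}. Integrating by parts, we see that the contributions of these two terms vanish in the limit. Lemma \ref{lem:steer}(i) and \eqref{eq:S1a} then give
\[
\limsup_{\e\to0}|D_\delta^{-1}\Xi|\le C_*\big(e(\delta)+\delta\big).
\]
Fix $h\in(0,1)$. For $\delta$ small, and then $\e$ small, Lemma \ref{lem:steer}(ii) provides a correction to $\beta_\e$ which removes the error, is bounded by $1$, and is supported in the last subinterval of length $h\delta$. By \eqref{eq:energy}, the corrected trajectory has action at most $C_*(h\delta+T\e)$ on this subinterval. Before it, the trajectory is unchanged. Since $L\ge0$, estimates \eqref{eq:S1b} and \eqref{eq:S2} yield
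\[
\limsup_{\delta\to0}\,\limsup_{\e\to0}\ \delta^{-1}J_\e(\eta;I)\le\ov L(x,b)+3\sigma+C\varpi_x(2\sigma)+C_*h .
\]
We let $h\to0$ and then $\sigma\to0$.
\end{proof}

\subsubsection{Lower Bound}

\begin{proof}[Proof of Proposition \ref{prop:local}(ii)]
We may assume that the double lower limit is finite. We choose a sequence of pairs $(\delta,\e)\to(0,0)$ along which $\delta^{-1}\mc A_\e(\eta_\e;I)$ converges to it, and
\begin{equation}\label{eq:diag}
\e\le\delta^{m+1},\qquad\|\eta_\e-\eta\|_\infty\le\delta^{m+1}.
\end{equation}
The controls $\beta_\e$ of $\eta_\e$ then satisfy $\fint_Iw(\beta_\e)\le C$. We fix $T\ge1$ and $h\in(0,1)$. The notation $o(\cdot)$ refers to the chosen sequence, and $C$ does not depend on $T$ or $h$.

\medskip\noindent{\bf Step 1: the fast scale.} Divide $I$ into windows. Let $\beta^*$ be the step function equal on $I_j$ to the mean $b_j$ of $\beta_\e$. Let $\eta^*$ be the trajectory with this control and $\eta^*(t_0)=\eta_\e(t_0)$, and let $\phi^*$ be its phase. By Lemma \ref{lem:windows}(iii), Lemma \ref{lem:cell1}(ii) and Jensen's inequality,
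\[
|I_j|^{-1}\mc A_\e(\eta_\e;I_j)\ge L_x(Ky_j,b_j)-\big(\zeta(T)+o(1)\big)\fint_{I_j}w(\beta_\e),
\]
uniformly in $j$. Using Lemma \ref{lem:windows}(ii) and \eqref{eq:mod}, and summing over $j$, we get
\begin{equation}\label{eq:L1}
\delta^{-1}\mc A_\e(\eta_\e;I)\ge\fint_IL_x(\phi^*/\e,\beta^*)\dd t-C\zeta(T)-o(1).
\end{equation}
Also $B\int_I(\beta_\e-\beta)=\big[\eta_\e-\eta\big]_{t_0}^{t_0+\delta}-A\int_I(\eta_\e-\eta)=o(\delta)$. As $B$ is injective and $e(\delta)\to0$,
\begin{equation}\label{eq:mean}
\fint_I\beta^*=\fint_I\beta_\e=b+o(1).
\end{equation}

\medskip\noindent{\bf Step 2: the averaged phase is almost a loop.} Let $\gamma:=\beta^*-b+F(\eta^*-x)$ on $I$. By \eqref{eq:jets}, $(\phi^*)^{(m)}=G\gamma$. By Lemma \ref{lem:windows}(i), \eqref{eq:mod} and \eqref{eq:mean},
\begin{equation}\label{eq:L2}
\int_I\gamma=o(\delta),\qquad\fint_IL_x(\phi^*/\e,\beta^*)\dd t=\fint_IL_x(\phi^*/\e,b+\gamma)\dd t+o(1).
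\end{equation}
Now let $\phi$ be the phase of the limit trajectory $\eta$. By \eqref{eq:jets}, its derivatives of orders $1,\dots,m-1$ vanish at $t_0$, and $\fint_I|\phi^{(m)}|\le C(e(\delta)+\delta)=o(1)$. Hence the derivative of order $j$ of $\phi-\phi(t_0)$ is $o(\delta^{m-j})$ on $I$, for $0\le j\le m-1$. At both ends of $I$ we have $|\eta^*-\eta|=o(\delta^m)$, by \eqref{eq:diag} and Lemma \ref{lem:windows}(i). The derivatives of a phase of order less than $m$ are affine functions of time and state. Therefore $\psi:=\phi^*-\phi^*(t_0)$ satisfies
\begin{equation}\label{eq:ends}
|\psi^{(j)}(t_0)|+|\psi^{(j)}(t_0+\delta)|=o(\delta^{m-j}),\qquad0\le j\le m-1 .
\end{equation}
By \eqref{eq:phidot}, $\psi$ takes values in $\mc E$.

\medskip\noindent{\bf Step 3: closing and rescaling.} Let $\hat I:=[t_0-h\delta,t_0+\delta+h\delta]$. On each of the two added intervals, extend $\psi$ by the $\mc E$-valued polynomial of degree at most $2m-1$ which matches its derivatives of orders $0,\dots,m-1$ at the inner end, and for which these derivatives vanish at the outer end. By \eqref{eq:ends} and scaling, $\psi^{(m)}=o(1)$ uniformly on the added intervals. There we set $\gamma:=G^+\psi^{(m)}$.

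The vector $a:=\int_{\hat I}\gamma$ is $o(\delta)$. It satisfies $Ga=0$, because $\psi^{(m-1)}$ vanishes at both ends of $\hat I$. Subtracting $a/(h\delta)$ from $\gamma$ on the last added interval, we obtain
\[
\psi^{(m)}=G\gamma\ \text{ on }\hat I,\qquad\int_{\hat I}\gamma=0,\qquad\gamma=o(1)\ \text{ uniformly on }\hat I\setminus I .
\]
With $\tau=\e^{1/m}$ and $t=t_0-h\delta+\tau s$, the functions $s\mapsto(\phi^*(t_0)+\psi(t))/\e$ and $s\mapsto\gamma(t)$ form a loop of length $|\hat I|/\tau$. By \eqref{eq:cell2},
\[
(1+2h)\,\ov L(x,b)\le\fint_IL_x(\phi^*/\e,b+\gamma)\dd t+2hc_1w(b)+o(1).
\]
We combine this with \eqref{eq:L1} and \eqref{eq:L2}, pass to the limit along the sequence, and let $h\to0$ and $T\to\infty$.
\end{proof}

\subsubsection{Potentials}

\begin{proof}[Proof of Proposition \ref{prop:local} under the hypotheses of Theorem \ref{thm:pot}]
Since $MB=0$, Jensen's inequality gives $\ell_T(y,b)=L_0(b)+\fint_0^TV(y+s\nu(x))\dd s$. By Lemma \ref{lem:cell1}, $L_x(\theta,b)=L_0(b)+V_x(\theta)$ for a continuous function $V_x$ with $\min V_x=\ov V(x)$. By Weyl's theorem $V_x$ is the mean of $V$ over the fibres of $K$. So $\ov V(x)$ depends only on $\Lambda(x)$, and $\ov L$ is Borel and obeys the bounds in Lemma \ref{lem:cell2}.

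Step 1 of the lower bound, with $m:=2$ in \eqref{eq:diag}, does not use Assumption \ref{hyp}(iv). Hence (ii) follows from \eqref{eq:L1}, \eqref{eq:mean} and Jensen's inequality. Steps 2 and 3 of the upper bound use only \eqref{eq:S1a} and \eqref{eq:S1b}. It remains to construct $\eta^*$ with these two properties.

We use the classical algorithm for controlled invariant subspaces \cite{Wonham}. For each of the countably many lattices $\Lambda$, with basis matrix $K$, define the affine subspaces
\[
\mc V_0:=\{x':K\nu(x')=0\},\qquad\mc V_{i+1}:=\{x'\in\mc V_i:Ax'\in\vec{\mc V}_i+\Image B\},
\]
where $\vec{\mc V}_i$ is the direction of $\mc V_i$. The sequence becomes constant, equal to some $\mc V_*$. At almost every time at which $\eta\in\mc V_i$, we have $\dot\eta\in\vec{\mc V}_i$, and hence $\eta\in\mc V_{i+1}$. So for almost every $t_0$, taking $\Lambda=\Lambda(x)$, we have $x\in\mc V_*$ and $Ax+Bb\in\vec{\mc V}_*$.

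Since $A\vec{\mc V}_*\subset\vec{\mc V}_*+\Image B$, there is a matrix $F_*$ such that $A-BF_*$ preserves $\vec{\mc V}_*$. The trajectory $\eta^\circ$ with $\eta^\circ(t_0)=x$ and control $\beta^\circ:=b-F_*(\eta^\circ-x)$ then stays in $\mc V_*\subset\mc V_0$. By \eqref{eq:phidot}, its phase is constant.

By Lemma \ref{lem:dense} there is $\xi_\e\in\R^N$, with $|\xi_\e|\le C_*$, such that $KY(t_0,x)/\e+KM\xi_\e$ is within $\sigma$ of a minimum point of $V_x$. Let $\tau:=\e^{1/(\kappa+2)}$. Lemma \ref{lem:steer}(ii) gives a control $\gamma_\e$, supported in $[t_0,t_0+\tau]$ and bounded by $C_*\tau$, which steers $0$ to $\e\xi_\e$. Set $\beta^*:=\beta^\circ+\gamma_\e$, so that \eqref{eq:S1a} holds. For $t\ge t_0+\tau$ we have $\eta^*=\eta^\circ+\e\,e^{(t-t_0-\tau)A}\xi_\e$. Thus $\phi^*/\e$ stays within $\sigma+C_*\delta$ of the minimum point, and \eqref{eq:S1b} follows from \eqref{eq:mod}.
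\end{proof}

\subsection{General Case}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pot}]
{\bf Lower limit of the action.} Let $\eta_\e\to\eta$ uniformly on $I$. We pass to a subsequence that realises the lower limit, which we may assume finite, and along which the measures $L(Y(t,\eta_\e)/\e,\beta_\e)\dd t$ converge weakly to a measure $\mu$ on $I$. For closed intervals $I'\subset I$ we have $\mu(I')\ge\limsup\mc A_\e(\eta_\e;I')$. By Proposition \ref{prop:local}(ii), the density of the absolutely continuous part of $\mu$ is at least $\ov L(\eta,\beta)$ almost everywhere. Hence $\lim\mc A_\e(\eta_\e;I)=\mu(I)\ge\ov{\mc A}(\eta;I)$.

\medskip\noindent{\bf Recovery sequence.} Let $\sigma\in(0,1)$. By Proposition \ref{prop:local}(i) and Lebesgue's differentiation theorem, for almost every $t_0$ all sufficiently short intervals $I'=[t_0,t_0+\delta]$ satisfy
\[
\limsup_{\e\to0}J_\e(\eta;I')\le\ov{\mc A}(\eta;I')+\sigma|I'| .
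\]
By Vitali's covering theorem there are finitely many disjoint intervals of this kind, of length at most $\sigma$, such that the integral of $w(\beta)$ over the rest of $I$ is at most $\sigma$. On each of them we replace $\eta$ by a near minimiser for $J_\e$, and elsewhere we keep $\eta$. The resulting trajectories have the endpoints of $\eta$ and satisfy
\[
\limsup_{\e\to0}\mc A_\e(\eta_\e;I)\le\ov{\mc A}(\eta;I)+(|I|+c_1)\sigma .
\]
For small $\e$ their controls are bounded in $L^{q'}$ independently of $\sigma$, so $\|\eta_\e-\eta\|_\infty\le C\sigma^{1/q}$. A diagonal argument, together with the lower limit, completes the proof of (i).

\medskip\noindent{\bf Convergence of solutions.} It suffices to show that $u^\e(t_\e,x_\e)\to u(t,x)$ whenever $(t_\e,x_\e)\to(t,x)$. The zero control gives $u^\e(t_\e,x_\e)\le\|g\|_\infty+c_1t_\e$, so near minimisers in \eqref{eq:ue} have controls bounded in $L^{q'}$. Extend them by the zero control to $[0,t+1]$. Along a subsequence realising the lower limit of $u^\e(t_\e,x_\e)$, they converge uniformly to a trajectory $\eta$ with $\eta(t)=x$. Applying (i) on $[0,t']$ and letting $t'\uparrow t$, we get $\liminf u^\e(t_\e,x_\e)\ge u(t,x)$. For $t=0$ this follows from $L\ge0$ alone.

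For $t=0$, the reverse inequality follows from the zero control. For $t>0$, take any trajectory $\eta$ with $\eta(t)=x$, extended by the zero control, and fix a small $h>0$. On $[0,t-h]$ we use the recovery sequence. On $[t-h,t_\e]$ we use $\beta$, plus the correction from Lemma \ref{lem:steer}(ii) for the error $x_\e-\eta(t_\e)$. This correction tends to zero uniformly. Hence
\[
\limsup_{\e\to0}u^\e(t_\e,x_\e)\le g(\eta(0))+\ov{\mc A}(\eta;[0,t])+c_1\int_{t-h}^tw(\beta).
\]
We let $h\to0$ and take the infimum over $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ap}]
Extend $\mc L$ continuously to the Bohr compactification of $\R^{1+N}$, and convolve it with non-negative trigonometric polynomials of mean one. This gives $\mc X$-valued trigonometric polynomials $\mc L_i$ that converge uniformly to $\mc L$. Being averages of translates of $\mc L$, they are convex in $\beta$ and satisfy the same bounds.

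Choosing a $\Z$-basis of the group generated by the frequencies of $\mc L_i$, we can write $\mc L_i=L_i\circ Y_i$, where $Y_i$ has dense image in a torus. Assumption \ref{hyp} then holds, by Remark \ref{rmk:hyp}, so the corresponding solutions $u_i^\e$ converge as $\e\to0$. Near minimisers for all these problems satisfy $\int_0^tw(\beta)\le C(1+\|g\|_\infty+t)$. Therefore $|u^\e-u_i^\e|\le C(1+\|g\|_\infty+t)\sup\|\mc L-\mc L_i\|_{\mc X}$ uniformly in $\e$, and the claim follows.
\end{proof}

\section{Examples and Random Media}\label{sec:ex}

In this section the system is $\ddot z=\beta$, with state $x=(z,v)$, and the medium depends only on $z$.

\subsection{Two Periodic Examples}

\begin{example}\label{ex:stop}
In the setting of Remark \ref{rmk:wrong}, Theorem \ref{thm:pot} gives $\ov V(0)=0$, and $\ov V(v)=\mu$ for $v\ne0$. Consider a trajectory on $[0,t]$ with final velocity $v\ne0$. If its velocity never vanishes, its cost is at least $\mu t$, and the zero control achieves this value. If its velocity vanishes for the last time at $t-s$, its cost is at least
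\[
\frac{v^2}{2s}+\mu s\ge\sqrt{2\mu}\,|v| .
\]
When $\sqrt{2\mu}\,|v|\le\mu t$, this bound is attained by resting and then accelerating uniformly during the time $s=|v|/\sqrt{2\mu}\le t$. Thus $u=\min\{\mu t,\sqrt{2\mu}\,|v|\}$, and this also holds for $v=0$.
\end{example}

\begin{example}\label{ex:pendulum}
Let $n=1$. Using an angle $y\in\R/2\pi\Z$ as the fast variable, let
\[
L(y,\beta)=\tfrac12\beta^2+2\beta\sin y+5=\tfrac12(\beta+2\sin y)^2+4+\cos2y .
\]
For $v\ne0$, the second expression gives $\ov L(x,b)=\frac12b^2+4$. For $v=0$ we have $L_x=L$, and with $b=0$ every constant loop has cost $5$. Now take one period of the pendulum $\ddot\theta=-2\sin\theta$, released from rest at $\pi/2$, with $\gamma=\ddot\theta$. This is a loop of cost $4+\fint\cos2\theta$. Since $\dot\theta^2=4\cos\theta$, the last mean has the sign of $\int_0^{\pi/2}\cos2\theta\,(\cos\theta)^{-1/2}\dd\theta$. This integral is negative, as one sees by reflecting about $\pi/4$. So $\ov L(x,0)<4$ at $v=0$. Oscillating with period of order $\sqrt\e$ is thus strictly cheaper than standing still or averaging over the medium.
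\end{example}

\subsection{Failure of Stochastic Homogenisation}

For $a\ge1$ let
\[
U_a(y):=\min\big\{1,\ \dist\big(y_2-a\sin(y_1/a^2),\,a\Z\big)\big\},\qquad y\in\R^2 .
\]
This function is $2$-Lipschitz and descends to the torus $\mc T_a:=\R^2/(2\pi a^2\Z\times a\Z)$. It vanishes on a family of gently curved channels. A trajectory can follow them cheaply when $\e=a^{-2}$, but a straight line cannot follow them.

\begin{lemma}\label{lem:lines}
There is a function $\lambda$, with $\lambda(a)\to0$ as $a\to\infty$, such that for all $y,v\in\R^2$ with $v_1\ne0$,
\[
\limsup_{T\to\infty}\fint_0^T\big(1-U_a(y+sv)\big)\dd s\le\lambda(a).
\]
\end{lemma}

\begin{proof}
Parametrising the line by its first coordinate divided by $a^2$, we see that we can take
\[
\lambda(a):=\sup_{\alpha\in\R,\ c\in[0,1]}\frac1{2\pi}\big|\{s\in[0,2\pi]:\dist(\alpha s+c-\sin s,\Z)<1/a\}\big| .
\]
If $|\alpha|\ge2$, the derivative of $\alpha s-\sin s$ has modulus between $|\alpha|/2$ and $3|\alpha|/2$, so the set has measure at most $C/a$. Suppose that the measure does not tend to zero uniformly for $|\alpha|\le2$. By compactness and Fatou's lemma, some function $\alpha s+c-\sin s$ then takes integer values on a set of positive measure. This is impossible for a non-constant analytic function.
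\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We will choose numbers $a_1<a_2<\cdots$, algebraically independent over $\mathbb Q$, with $a_j\ge2^j$ and $\lambda(a_j)\le2^{-j-1}$. Let $\xi_j$ be independent and uniformly distributed on $\mc T_{a_j}$, and set
\[
V_i(y):=\min_{j\le i}U_{a_j}(y+\xi_j),\qquad V:=\inf_iV_i .
\]
The field $V$ is stationary and $2$-Lipschitz. By algebraic independence, no non-trivial character of $\prod_j\mc T_{a_j}$ is trivial on the diagonal image of $\R^2$. So the translation action is ergodic, and each $V_i$ is quasi-periodic and satisfies Assumption \ref{hyp}(iii). Write
\[
m^\e:=u^\e(1,0,e_1)=\inf\Big\{\int_0^1\Big(\tfrac12|\ddot z|^2+V(z/\e)\Big)\dd t:\ z(1)=0,\ \dot z(1)=e_1\Big\},
\]
and let $m_i^\e$ be the same quantity for $V_i$. A competitor with $\frac12\int|\ddot z|^2\le\frac14$ satisfies $|\dot z-e_1|\le1/\sqrt2$. In that case
\begin{equation}\label{eq:cheap}
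\dot z_1>0\quad\text{and}\quad|z|\le2\qquad\text{on }[0,1].
\end{equation}

\medskip\noindent{\bf Choice of the scales.} Suppose that $a_1,\dots,a_i$ have been chosen. We have $V_i\ge1-\sum_{j\le i}(1-U_{a_j}(\cdot+\xi_j))$. By Lemma \ref{lem:lines}, for every value of the shifts, the effective potential of $V_i$ is at least $\frac12$ when $v_1\ne0$. Theorem \ref{thm:pot} and \eqref{eq:cheap} give $\lim_{\e\to0}m_i^\e\ge\frac14$. So there is $\e_i<\min\{\e_{i-1},1/i\}$, where $\e_0:=1$, such that
\begin{equation}\label{eq:prob}
\mathbb P\big(m_i^{\e_i}<\tfrac18\big)\le2^{-i}.
\end{equation}
We then choose $a_{i+1}\ge2^{i+1}/\e_i$, subject also to the conditions above.

\medskip\noindent{\bf Upper limit.} Let $j>i$, so that $a_j\ge2^j/\e_i$. If $U_{a_j}(\cdot+\xi_j)<1$ somewhere in the ball $\{|y|\le2/\e_i\}$, then
\[
\dist\big(\xi_{j,2}-a_j\sin(\xi_{j,1}/a_j^2),\,a_j\Z\big)\le5/\e_i .
\]
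This event has probability at most $10/(\e_ia_j)\le10\cdot2^{-j}$. Hence $V=V_i$ on that ball with probability at least $1-10\cdot2^{-i}$. In that case \eqref{eq:cheap} gives $m^{\e_i}\ge\min\{\frac14,m_i^{\e_i}\}$. By \eqref{eq:prob} and the Borel--Cantelli lemma, almost surely $m^{\e_i}\ge\frac18$ for all large $i$.

\medskip\noindent{\bf Lower limit.} Let $a=a_j$ and $\e=a^{-2}$. Represent $\xi_j$ by a point with $0\le\xi_{j,2}<a$, and set
\[
f(t):=a^{-1}\sin\big(t-1+a^{-2}\xi_{j,1}\big)-a^{-2}\xi_{j,2}.
\]
Then $\|f\|_{C^2}\le C/a$, and $V(\,\cdot/\e)$ vanishes along the curve $(t-1,f(t))$. For $h\in(0,1)$, let $\chi_h$ be a smooth function equal to $1$ on $[0,1-h]$ and to $0$ near $1$. The competitor $z(t)=(t-1,\chi_h(t)f(t))$ gives $m^\e\le h+C_ha^{-2}$. Letting $j\to\infty$ and then $h\to0$, we find that $\liminf_{\e\to0}m^\e=0$ for every realisation.
\end{proof}

\begin{thebibliography}{99}\small

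\bibitem{AB} O.~Alvarez and M.~Bardi. Ergodicity, stabilization, and singular perturbations for Bellman--Isaacs equations. {\em Mem. Amer. Math. Soc.}, 204(960), 2010.

\bibitem{AL} M.~Arisawa and P.-L.~Lions. On ergodic stochastic control. {\em Comm. Partial Differential Equations}, 23:2187--2217, 1998.

\bibitem{AKN} V.~I.~Arnold, V.~V.~Kozlov, and A.~I.~Neishtadt. {\em Mathematical Aspects of Classical and Celestial Mechanics}. Springer, third edition, 2006.

\bibitem{BCD} M.~Bardi and I.~Capuzzo-Dolcetta. {\em Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}. Birkh\"auser, 1997.

\bibitem{BT} M.~Bardi and G.~Terrone. On the homogenization of some non-coercive Hamilton--Jacobi--Isaacs equations. {\em Commun. Pure Appl. Anal.}, 12:207--236, 2013.

\bibitem{Barles} G.~Barles. Some homogenization results for non-coercive Hamilton--Jacobi equations. {\em Calc. Var. Partial Differential Equations}, 30:449--466, 2007.

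\bibitem{BBC} G.~Barles, A.~Briani, and E.~Chasseigne. A Bellman approach for two-domains optimal control problems in $\R^N$. {\em ESAIM Control Optim. Calc. Var.}, 19:710--739, 2013.

\bibitem{BW} I.~Birindelli and J.~Wigniolle. Homogenization of Hamilton--Jacobi equations in the Heisenberg group. {\em Commun. Pure Appl. Anal.}, 2:461--479, 2003.

\bibitem{Car} P.~Cardaliaguet. Ergodicity of Hamilton--Jacobi equations with a noncoercive nonconvex Hamiltonian in $\R^2/\Z^2$. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:837--856, 2010.

\bibitem{CM} P.~Cardaliaguet and C.~Mendico. Ergodic behavior of control and mean field games problems depending on acceleration. {\em NoDEA Nonlinear Differential Equations Appl.}, 28, 2021.

\bibitem{CNS} P.~Cardaliaguet, J.~Nolen, and P.~E.~Souganidis. Homogenization and enhancement for the G-equation. {\em Arch. Ration. Mech. Anal.}, 199:527--561, 2011.

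\bibitem{DSZ} A.~Davini, R.~Saona, and B.~Ziliotto. Stochastic homogenization of HJ equations: a differential game approach. Preprint, 2024.

\bibitem{DDMM} N.~Dirr, F.~Dragoni, P.~Mannucci, and C.~Marchi. Stochastic homogenization for functionals with anisotropic rescaling and noncoercive Hamilton--Jacobi equations. {\em SIAM J. Math. Anal.}, 50:5198--5242, 2018.

\bibitem{E} W.~E. A class of homogenization problems in the calculus of variations. {\em Comm. Pure Appl. Math.}, 44:733--759, 1991.

\bibitem{Evans} L.~C.~Evans. Periodic homogenisation of certain fully nonlinear partial differential equations. {\em Proc. Roy. Soc. Edinburgh Sect. A}, 120:245--265, 1992.

\bibitem{FM} I.~Fonseca and S.~M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. {\em SIAM J. Math. Anal.}, 23:1081--1098, 1992.

\bibitem{GPM} M.~Griffin-Pickering and A.~R.~M\'esz\'aros. H\"older continuity for non-coercive Hamilton--Jacobi equations associated to linear control systems. arXiv:2605.05490, 2026.

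\bibitem{Ishii} H.~Ishii. Almost periodic homogenization of Hamilton--Jacobi equations. In {\em International Conference on Differential Equations (Berlin, 1999)}, pages 600--605. World Scientific, 2000.

\bibitem{LP} E.~Lanconelli and S.~Polidoro. On a class of hypoelliptic evolution operators. {\em Rend. Sem. Mat. Univ. Politec. Torino}, 52:29--63, 1994.

\bibitem{LPV} P.-L.~Lions, G.~Papanicolaou, and S.~R.~S.~Varadhan. Homogenization of Hamilton--Jacobi equations. Unpublished manuscript, 1987.

\bibitem{RT} F.~Rezakhanlou and J.~E.~Tarver. Homogenization for stochastic Hamilton--Jacobi equations. {\em Arch. Ration. Mech. Anal.}, 151:277--309, 2000.

\bibitem{Schwab} R.~W.~Schwab. Stochastic homogenization of Hamilton--Jacobi equations in stationary ergodic spatio-temporal media. {\em Indiana Univ. Math. J.}, 58:537--581, 2009.

\bibitem{SY} T.~I.~Seidman and J.~Yong. How violent are fast controls? II. {\em Math. Control Signals Systems}, 9:327--340, 1996.

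\bibitem{Sou} P.~E.~Souganidis. Stochastic homogenization of Hamilton--Jacobi equations and some applications. {\em Asymptot. Anal.}, 20:1--11, 1999.

\bibitem{Wonham} W.~M.~Wonham. {\em Linear Multivariable Control: A Geometric Approach}. Springer, third edition, 1985.

\bibitem{XY} J.~Xin and Y.~Yu. Periodic homogenization of the inviscid G-equation for incompressible flows. {\em Commun. Math. Sci.}, 8:1067--1078, 2010.

\bibitem{Zil} B.~Ziliotto. Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample. {\em Comm. Pure Appl. Math.}, 70:1798--1809, 2017.

\end{thebibliography}

\end{document}
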